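# Random slow manifolds beyond the spectral gap: existence by noise and the exact lifetime exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known slow manifold theorems for slow–fast systems with stable Lévy noise require the fast equation to contract uniformly. We assume contraction only outside a ball, and allow arbitrarily strong instability inside it. In terms of an exponent $\kappa$ of the frozen fast equation, we construct a slow manifold that is exactly invariant and exponentially tracking for fast times up to $\varepsilon^{-\kappa+o(1)}$. Under the classical gap condition it lasts forever. We prove that $\kappa\ge c\sigma^\alpha$ for large noise intensity $\sigma$, and that $\kappa>0$ for every $\sigma>0$ when the fast variable is scalar. For planar systems with negative feedback and a region of instability, we prove that the lifetime exponent is exactly $\kappa$ and that no permanent slow manifold exists.

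## 1. Introduction

### 1.1 Known results

Yuan, Hu, Liu and Duan [1] study
$$dx=(Sx+g_1(x,y))\,dt,\qquad dy=\varepsilon^{-1}(Fy+g_2(x,y))\,dt+\sigma\varepsilon^{-1/\alpha}dL_t,$$
where $L$ is $\alpha$-stable and $1<\alpha<2$. They assume $|e^{Ft}|\le e^{\gamma_ft}$ for $t\geq0$, a bound on $e^{St}$, and the gap condition
$$K_0<-\gamma_f\tag{Gap}$$
on the Lipschitz constant $K_0$ of $g_1,g_2$. They obtain a random invariant Lipschitz graph with exponential tracking. For bounded $g_1$ they also obtain its convergence in distribution to the critical manifold, and a first-order expansion.

Conditions of this kind also appear in the Gaussian theory [2–4] and in later work on Lévy noise [5–7]. For example, [6] assumes $|e^{Ft}|\le Ce^{-\gamma t}$ and $C\operatorname{Lip}g_2<\gamma$. The random Fenichel theory of [8] requires normal hyperbolicity. Without a gap, the available substitutes include non-invariant parameterizing manifolds [9] and, for deterministic PDEs, invariant manifolds of an equation with an artificial gap [10].

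For a single equation with no slow variable, noise is known to create contraction on average [11–13]. I know of no earlier result that obtains an invariant slow manifold from such contraction, or that determines how long it survives.

### 1.2 Setting

We work in fast time:
$$dx=\varepsilon f(x,y)\,dt,\qquad dy=b(x,y)\,dt+\sigma\,dL_t,\qquad z=(x,y)\in\mathbb R^n\times\mathbb R^m.\tag{1}$$
Here $\sigma>0$, and $L\not\equiv0$ is a two-sided strictly $\alpha$-stable Lévy process with $0<\alpha\le2$. It may be degenerate. By self-similarity, the system of [1] is (1) with $f=Sx+g_1$ and $b=Fy+g_2$, and its slow time is $\varepsilon t$. Subtracting $\sigma L$ shows that (1) generates a pathwise flow of homeomorphisms.

Fix any norms on $\mathbb R^n$ and $\mathbb R^m$, and put $|z|=|x|+|y|$. Let $\mathfrak m(B)=\lim_{h\downarrow0}(\|I+hB\|-1)/h$ be the logarithmic norm. In the Euclidean case it equals $\max_{|v|=1}\langle Bv,v\rangle$. We assume throughout:

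**(H)** The maps $f,b$ are $K$-Lipschitz. There are $\gamma,R>0$ and a continuous function $a$ with $|a|\le K$ such that
$$\mathfrak m(D_yb(z))\le a(z)\ \text{ for a.e. }z,\qquad a(z)\le-\gamma\ \text{ for }|z|\ge R.$$

Under (Gap) one can take $a\equiv\gamma_f+K_0<0$. The condition of [6] also gives a negative constant $a$, in the norm $\sup_{t\ge0}e^{\gamma t}|e^{Ft}y|$. But (H) holds as well for every compactly supported Lipschitz $g_2$, whatever its Lipschitz constant.

Let $\varphi^x_{s,t}$ be the flow of the frozen equation $dy=b(x,y)dt+\sigma dL$. Define
$$A^x(s,t)=\sup_y\exp\int_s^ta(x,\varphi^x_{s,r}y)\,dr,$$
$$\kappa(x)=\sup\{p>0:\ \mathbb E A^x(0,t)^p\to0\text{ as }t\to\infty\},\qquad \kappa=\inf_x\kappa(x),$$
with $\sup\emptyset=0$. Under (Gap), $\kappa=\infty$.

A process is called *stationary* if its value at time $t$ is a fixed functional of $(L_{t+r}-L_t)_{r\le0}$.

### 1.3 New results

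**Theorem 1 (slow manifold).** Let $0<p<\kappa$. There are constants $\varepsilon_0,c_0,\eta,C>0$ and a continuous stationary process $Z\ge1$ with $\mathbb EZ_0^p<\infty$ such that the following holds for $0\le\varepsilon\le\varepsilon_0$.

Call (1), with $\varepsilon$ replaced by $\varepsilon_t=\min(\varepsilon,c_0/Z_t)$, the *slowed system*. It coincides with (1) from time $0$ until $\mathcal T_\varepsilon=\inf\{t\ge0:\varepsilon Z_t>c_0\}$, and
$$\mathbb P(\mathcal T_\varepsilon\le t)\le C(1+t)\varepsilon^p.\tag{2}$$
There are stationary maps $h^\varepsilon_t:\mathbb R^n\to\mathbb R^m$ with the following properties, almost surely.

1. *Invariance.* $\operatorname{Lip}h_t^\varepsilon\le CZ_t$, and the slowed flow maps $\operatorname{graph}h_s^\varepsilon$ onto $\operatorname{graph}h_t^\varepsilon$.
2. *Tracking.* For every slowed solution $z$ there is a slowed solution $\bar z$ on these graphs with
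$$|z_t-\bar z_t|\le Qe^{-2\eta t}|y_0-h_0^\varepsilon(x_0)|\qquad(t\ge0).$$
The random variable $Q\in L^p$ does not depend on $z$ or $\varepsilon$.
3. *Convergence.* $|h_t^\varepsilon(x)-h_t^0(x)|\le\varepsilon Y_t(1+|x|)$, where $Y$ is a finite stationary process that does not depend on $\varepsilon$.
4. *Expansion.* If $Db$ is Lipschitz, then $h_0^\varepsilon=h_0^0+\varepsilon h^{(1)}+O(\varepsilon^2)$ locally uniformly, with $h^{(1)}$ given by (10).

If $a\le-\gamma$ everywhere, $Z$ can be taken constant. For small $\varepsilon$ the slowed system is then (1) at all times.

So (1) itself has an exactly invariant, exponentially tracking graph up to time $\mathcal T_\varepsilon$. The last assertion of the theorem recovers the results of [1], for all $\alpha\in(0,2]$, with no condition on $S$ and no boundedness of $g_1$.

Some of the next results use the scalar setting:

**(S)** $m=1$, $L$ is symmetric, $b_y$ exists and is uniformly continuous, and $a=b_y$.

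**Theorem 2 (noise replaces the gap).**

(a) In every dimension there are $c,\sigma_0>0$ such that $\kappa\ge c\sigma^\alpha$ for all $\sigma\ge\sigma_0$.

(b) Under (S), $\kappa>0$ for every $\sigma>0$. Moreover $\kappa=\min_xq(x)-1$, where $q(x)$ is the critical moment of the linearized frozen flow:
$$q(x)=\sup\Big\{q>1:\ \sup_{t\geq0}\int_{-R-1}^{R+1}\mathbb E\big(\partial_y\varphi^x_{0,t}(y)\big)^q\,dy<\infty\Big\}.$$

(c) Under (S), if $b_y>0$ at some point, then $\kappa<\infty$. If also $b=0$ at that point, then $\kappa=O(\sigma^\alpha)$ as $\sigma\to0$.

In particular, take any system satisfying (H) and any $k>0$. For all sufficiently large $\sigma$, its slow manifold lasts for *slow* time $\varepsilon^{-k}$ with probability $1-O(\varepsilon^k)$.

For a Lipschitz map $h$, let $\tau^\varepsilon(h)$ be the infimum of the times $t\ge0$ at which the image of $\operatorname{graph}h$ under (1) is not a graph over $\mathbb R^n$.

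**Theorem 3 (exact lifetime).** Assume (S), $n=1$ and $f,b\in C^1$. Suppose that $b_x<0<f_y$ everywhere and that $b_y>0$ somewhere. Then $0<\kappa<\infty$ for every $\sigma>0$, and the following hold.

(a) For every Lipschitz $h$,
$$\frac{\log\tau^\varepsilon(h)}{\log(1/\varepsilon)}\longrightarrow\kappa\quad\text{in probability as }\varepsilon\to0.$$

(b) There is $c_*>0$ such that for each small $\varepsilon>0$, almost surely, $\tau^\varepsilon(h)<\infty$ for all $h$ with $\operatorname{Lip}h\le c_*/\varepsilon$. Hence there is no random invariant graph with Lipschitz constant at most $c_*/\varepsilon$.

Thus the time restriction in Theorem 1 cannot be removed, and the exponent $\kappa$ cannot be increased. The matching upper bound is claimed only for this planar class.

**Example 1 (cut-off FitzHugh–Nagumo).** Let $f$ be affine with $f_y>0$, and let
$$b=-x-y+\chi(x/\ell)\chi(y)(2y-y^3/3).$$
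Here $\chi\in C_c^\infty$ equals $1$ on a large interval around $0$, and $\ell$ is large enough that $b_x<0$. Then $b=y-y^3/3-x$ on a large box. For symmetric $L$ all three theorems apply, and the lifetime in slow time is $\varepsilon^{1-\kappa+o(1)}$. As $\varepsilon\to0$, it tends to $0$ for weak noise and to $\infty$ for strong noise.

**Example 2 (the constant in (Gap) is sharp for permanent manifolds).** Given $K_0>1$, take $S=1$, $F=-1$, $g_1=y$ and $g_2=-x/2+K_0\psi$. Choose $\psi\in C_c^\infty(\mathbb R^2)$ with $\psi(0)=0$, $\psi_y(0)=\max|\psi_y|=1$ and $|\psi_x|<1/(2K_0)$. For symmetric $L$, Theorem 3(b) applies for every $\sigma>0$.

**Borrowed ideas.** The proofs use Hadamard's graph transform, the Alekseev–Gröbner formula, contraction on average [14], and hyperbolic times in the sense of Pliss and Alves. Critical moments as tail exponents go back to Kesten [15], and in stochastic flows to Baxendale and Stroock [16]. That large noise shortens visits to the unstable region is an idea used in [11, 12]. Folding through Riccati blow-up is analogous to the formation of caustics [17].

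## 2. Preliminaries

Write $\xi_{s,t}=\sup_{s\le r\le t}|L_r-L_s|$. The constants $c,C$ may change from line to line, and all $\sigma$-fields are completed. We use three standard facts.

**(F1)** $\mathbb P(L_1=0)=0$ and $\mathbb P(\xi_{0,1}>r)\le Cr^{-\alpha}$.

**(F2)** Let $G:\mathbb R^d\to\mathbb R^d$ be continuous and let $c>0$. If every point has a neighbourhood on which $|G(w)-G(w')|\ge c|w-w'|$, then $G$ is a homeomorphism onto $\mathbb R^d$. This is invariance of domain combined with the Hadamard–John theorem [18].

**(F3)** If $L$ is scalar and symmetric, $w\in C[0,T]$, $w(0)=0$ and $\zeta>0$, then $\mathbb P(\sup_{[0,T]}|\sigma L-w|<\zeta)>0$.

For $\alpha=2$, (F3) is classical. For $\alpha<2$, approximate $w$ by a step function and split the jumps at a small threshold. The small jumps form a martingale of small variance. The independent compound Poisson part has, with positive probability, nearly the jump times and sizes of the step function.

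Any continuous path $y$ solves the frozen equation driven by the *control* $w(t)=y_t-y_0-\int_0^tb(x,y_r)dr$ in place of $\sigma L$. So by (F3) and Gronwall's lemma, a scalar frozen solution follows any prescribed path closely with positive probability.

A *solution with speed at most $\delta$* is a solution of (1) with $\varepsilon$ replaced by a measurable function $e(t)\in[0,\delta]$. Fix such a solution $z$, a compact time interval, and $\eta>0$. Take two solutions with the same speed that are sufficiently close to $z$. Their difference $(u,v)$ is absolutely continuous, and a.e.
$$|u'|\le eK(|u|+|v|),\qquad |v|'\le(a(z_t)+\eta)|v|+K|u|.\tag{3}$$
This follows from (H) by mollifying $b$ and using the continuity of $a$. We call such solutions a *close pair*. Local Lipschitz bounds on $\mathbb R^m$ are global, so (3) gives $\operatorname{Lip}\varphi^x_{s,t}\le A^x(s,t)$.

**Lemma 1.** The infimum defining $\kappa$ is attained. If $0<p<\kappa$, there are $\delta,\eta>0$, $N\ge1$ and a stationary process $\lambda$ with $|\lambda|\le K$ such that, for $s\le t$ and every solution with speed at most $\delta$,
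$$e^{\int_s^ta(z_r)dr}\le Ne^{\int_s^t\lambda_rdr},\qquad \mathbb E\,e^{p\int_s^t\lambda_rdr}\le Ce^{-5p\eta(t-s)}.\tag{4}$$

*Proof.* Put $A^U=\sup_{x\in U}A^x$. Let $A_\delta(s,t)$ be the supremum of $\exp\int_s^ta(z_r)dr$ over all solutions with speed at most $\delta$. These are suprema of continuous functionals over separable sets, so they are measurable. They are submultiplicative, lie between $e^{-K(t-s)}$ and $e^{K(t-s)}$, and depend only on the increments in $[s,t]$. Hence a $p$-th moment that is below $1$ at one time decays exponentially.

Fix $T$ and the noise path. A solution avoiding $\{|z|\le R\}$ on $[0,T]$ contributes at most $e^{-\gamma T}$. The solutions with speed at most $1$ that meet this ball stay in a bounded set, on which $a$ is uniformly continuous. By Gronwall's lemma,
$$\limsup_{U\downarrow\{x\}}A^U(0,T)\le e^{-\gamma T}\vee A^x(0,T),\qquad \limsup_{\delta\downarrow0}A_\delta(0,T)\le e^{-\gamma T}\vee A^{\mathbb R^n}(0,T).$$

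Let $p<\kappa(x)$ and choose $T$ with $e^{-p\gamma T}+\mathbb EA^x(0,T)^p<1$. The first inequality and bounded convergence give a neighbourhood $U$ of $x$ with $\mathbb EA^U(0,t)^p\to0$. So $\kappa(\cdot)$ is lower semicontinuous. It is infinite for $|x|\ge R$, so its infimum is attained.

Now let $p<\kappa$. A finite cover of $\{|x|\le R\}$ gives $\mathbb EA^{\mathbb R^n}(0,t)^p\to0$. The second inequality then gives $T,\delta,\eta>0$ with $\mathbb EA_\delta(0,T)^p\le e^{-5p\eta T}$. Set
$$\lambda_t=T^{-1}\log A_\delta(t-T,t),\qquad N=e^{KT}.$$
Extend a given solution backwards with speed $0$. Then
$$\int_s^t\lambda_r\,dr\ge\int_s^t\frac1T\int_{r-T}^ra(z_q)\,dq\,dr\ge\int_s^ta(z_r)\,dr-KT.$$
Also $\int_0^{kT}\lambda=T^{-1}\int_0^T\sum_{j=0}^{k-1}\log A_\delta(r+(j-1)T,r+jT)\,dr$. Jensen's inequality and independence give $\mathbb E\exp(p\int_0^{kT}\lambda)\le e^{-5p\eta kT}$, and (4) follows. ∎

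## 3. Proof of Theorem 1

Take the objects of Lemma 1, and let $\varepsilon_0=\delta$. If $a\le-\gamma$ everywhere, take instead $\lambda\equiv-\gamma$, $N=1$ and $\eta=\gamma/5$. The process $Z$ below is then constant. Define
$$\Gamma(s,t)=\exp\int_s^t(\lambda_r+2\eta)\,dr,\qquad Z_t=KN\int_{-\infty}^t\Gamma(s,t)\,ds.$$
By (4), $\mathbb E\Gamma(s,t)^p\le Ce^{-3p\eta(t-s)}$. Summing over unit intervals gives
$$\sup_{t\ge0}e^{2\eta t}\Gamma(0,t)\in L^p,\qquad \sup_{s\le0}e^{2\eta|s|}\Gamma(s,0)\in L^p.\tag{5}$$
Hence $Z_0\in L^p$. Moreover $Z\ge N$, and
$$Z_t=\Gamma(s,t)Z_s+KN\int_s^t\Gamma(r,t)\,dr.\tag{6}$$
Since $Z'=KN+(\lambda+2\eta)Z$, the process $\log Z$ has a deterministic Lipschitz constant. Markov's inequality and a union bound over unit intervals give (2).

Fix any $M\ge\max(2N,K/\eta)$ and put $c_0=\eta/(3KMN)$. In the rest of this section, solutions are those of the slowed system.

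### Step 1. Cone estimates

**Lemma 2.** Let $s\le t$ and $g:\mathbb R^n\to\mathbb R^m$.

(a) If $\operatorname{Lip}g\le\mu Z_s$ with $1\le\mu\le M$, the flow from $s$ to $t$ maps $\operatorname{graph}g$ onto the graph of a $\mu NZ_t$-Lipschitz map on $\mathbb R^n$.

(b) Let $\operatorname{Lip}g\le NZ_s$. If $z,\bar z$ are solutions with $x_t=\bar x_t$ and $\bar z_s\in\operatorname{graph}g$, then
$$|z_r-\bar z_r|\le3N\Gamma(s,r)\,|y_s-g(x_s)|\qquad(s\le r\le t).$$

*Proof.* (a) Consider a distinct close pair with $|v_s|\le\mu Z_s|u_s|$. As long as $|v|\le2MNZ|u|$, (3) gives $|u'|\le\eta|u|$. During that time $|u_q|\le e^{\eta(r-q)}|u_r|$ for $q\le r$. So (3), (4) and (6) give
$$|v_r|\le\Big(\mu N\Gamma(s,r)Z_s+KN\int_s^r\Gamma(q,r)\,dq\Big)|u_r|\le\mu NZ_r|u_r|.$$
Since $\mu N<2MN$, a continuity argument shows that on all of $[s,t]$
$$|v_r|\le\mu NZ_r|u_r|,\qquad |u_r|\ge e^{-\eta(r-s)}|u_s|>0.\tag{7}$$
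By (F2), the map $x_s\mapsto x_t$ along $\operatorname{graph}g$ is a homeomorphism of $\mathbb R^n$. The image is therefore a graph, and (7) bounds its local, hence its global, Lipschitz constant.

(b) Consider a distinct close pair with $u_t=0$. Applying (7) with $\mu=M$ from any starting time $r$ shows that $|v_r|>MZ_r|u_r|$ on $[s,t]$. Hence $K|u|\le\eta|v|$, and (3) and (4) give
$$|u_r|\le\frac{|v_r|}{MZ_r},\qquad |v_{r'}|\le N\Gamma(r,r')|v_r|\qquad(s\le r\le r'\le t).\tag{8}$$
Consider the family of solutions with a given value of $x_t$. By (8) and (F2), each map $y_t\mapsto y_r$ on this family is a homeomorphism of $\mathbb R^m$. So $x_r$ and $y_{r'}$ are functions of $y_r\in\mathbb R^m$, and the local Lipschitz bounds (8) are global.

Thus (8) applies to the pair $z,\bar z$. It gives
$$|v_s|\le|y_s-g(x_s)|+NZ_s|u_s|\le|y_s-g(x_s)|+\tfrac12|v_s|$$
and $|u_r|+|v_r|\le\frac32N\Gamma(s,r)|v_s|$. This proves (b). ∎

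### Step 2. The critical manifold

Suppose $dy=b(x_r,y)dr+\sigma dL$ for a continuous path $x_r$. Telescope $r\mapsto\varphi^x_{r,t}(y_r)$ over a fine partition, and bound the Lipschitz constant of the frozen flow by (4). This gives the Alekseev–Gröbner inequality
$$|y_t-\varphi^x_{s,t}(y_s)|\le KN\int_s^te^{-2\eta(t-r)}\Gamma(r,t)\,|x_r-x|\,dr.\tag{AG}$$

For $s-1\le s'\le s\le t$, Gronwall's lemma gives
$$|\varphi^x_{s',t}(0)-\varphi^x_{s,t}(0)|\le C\,\Gamma(s,t)(1+|x|+\xi_{s-1,s}).$$
The sum of the right side over $s=t,t-1,\dots$ has a finite moment of small positive order, by (F1) and Cauchy–Schwarz. So
$$h^0_t(x)=\lim_{s\to-\infty}\varphi^x_{s,t}(0)$$
exists. It is a stationary solution of the frozen equation, and (AG) gives $\operatorname{Lip}h_t^0\le Z_t$.

The variable $\sup_{0\le t\le1}(Z_t+|h_t^0(0)|)$ also has a finite moment of small positive order. By Borel–Cantelli, $Z_t+|h^0_t(0)|$ grows at most polynomially in $|t|$. Hence there is a stationary process $G$ of polynomial growth with
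$$\int_{-\infty}^te^{-\eta(t-r)}|f(x,h_r^0(x))|\,dr\le G_t(1+|x|).$$

### Step 3. Comparison with the critical manifold

By Lemma 2(a), the flow from $s$ to $t$ maps $\operatorname{graph}h_s^0$ onto the graph of an $NZ_t$-Lipschitz map $h_{s,t}$. Let $z$ be the solution with $z_t=(x,h_{s,t}(x))$. Put
$$u_r=x_r-x,\qquad v_r=y_r-h_r^0(x),\qquad U=\max_{s\le r\le t}e^{-\eta(t-r)}|u_r|.$$
Since $|v_s|\le Z_s|u_s|$, (AG) and (6) give $|v_r|\le NZ_rUe^{\eta(t-r)}$. Also $\varepsilon_rK(1+NZ_r)\le\eta/2$, so
$$|u_r'|\le\varepsilon|f(x,h_r^0(x))|+\tfrac\eta2Ue^{\eta(t-r)}.$$
Integrating from $u_t=0$ gives $U\le\varepsilon G_t(1+|x|)+U/2$. Therefore
$$|u_r|\le2\varepsilon G_t(1+|x|)e^{\eta(t-r)},\qquad |v_r|\le2\varepsilon NZ_rG_t(1+|x|)e^{\eta(t-r)}.\tag{9}$$

### Step 4. Existence, convergence and tracking

Let $s'<s\le t$. Apply Lemma 2(b) to the same solution $z$, with $g=h_{s',s}$, and then use (9) twice:
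$$\begin{aligned}|h_{s,t}(x)-h_{s',t}(x)|&\le3N\Gamma(s,t)\,|h_s^0(x_s)-h_{s',s}(x_s)|\\&\le6\varepsilon N^2\Gamma(s,t)Z_sG_s(1+|x|)\big(1+2\varepsilon G_te^{\eta(t-s)}\big).\end{aligned}$$
By (5) and polynomial growth, this tends to $0$ as $s\to-\infty$. Define $h_t^\varepsilon=\lim_{s\to-\infty}h_{s,t}$. This family is stationary. The Lipschitz bound passes to the limit. So does invariance, because the flow and its inverse are continuous. This proves assertion 1. Assertion 3 is (9) at $r=t$, with $Y=2NZG$.

Given a solution $z$ and $t>0$, let $\bar z^{\,t}$ be the solution on the graphs $h^\varepsilon$ with $\bar x^{\,t}_t=x_t$. By Lemma 2(b),
$$|z_r-\bar z^{\,t}_r|\le3N\Gamma(0,r)|y_0-h_0^\varepsilon(x_0)|\qquad(0\le r\le t).$$
In particular the points $\bar z_0^{\,t}$ are bounded. A subsequential limit as $t\to\infty$, together with (5), gives assertion 2.

### Step 5. The expansion

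The bounds (9) pass to the limit $s\to-\infty$. So they hold, with $t=0$, for the solution through $(x,h_0^\varepsilon(x))$ and all $r\le0$. Below, $\Pi(r)$ denotes a random polynomial bound in $|r|$ that is uniform in $\varepsilon$ and locally uniform in $x$.

Since $0\le\varepsilon-\varepsilon_r\le\varepsilon^2Z_r/c_0$ and $f$ is Lipschitz,
$$u_r=-\varepsilon\int_r^0f(x,h_q^0(x))\,dq+O\big(\varepsilon^2\Pi(r)e^{\eta|r|}\big).$$
Taylor's formula at $(x,h_r^0(x))$ gives
$$v_r'=D_yb\,v_r+D_xb\,u_r+O\big(\varepsilon^2\Pi(r)e^{2\eta|r|}\big).$$
Let $\mathcal J(r)$ be the propagator of $D_yb(x,h_r^0(x))$ from time $r$ to time $0$. By (4) and (5), $\|\mathcal J(r)\|=O(e^{-4\eta|r|})$. In particular $\mathcal J(r)v_r\to0$ as $r\to-\infty$. Variation of constants gives assertion 4 with
$$h^{(1)}(x)=-\int_{-\infty}^0\mathcal J(r)\,D_xb(x,h_r^0(x))\int_r^0f(x,h_q^0(x))\,dq\,dr.\tag{10}$$
This completes the proof of Theorem 1. ∎

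## 4. Proof of Theorem 2

### 4.1 Part (a)

It suffices to consider $|x|\le R$. The constants in this subsection do not depend on $x$ or $\sigma$.

Let $0\le s<t\le T\le1$, and suppose a frozen solution has $|y_s|,|y_t|\le R$. Gronwall's lemma gives $\sup_{[s,t]}|y|\le C(1+\sigma\xi_{s,t})$. The equation then forces the event
$$B_{s,t}=\{\sigma|L_t-L_s|\le C_1(1+T\sigma\xi_{s,t})\}.$$
So every frozen solution spends at most a fraction $X$ of $[0,T]$ in $\{|y|\le R\}$, where
$$X^2=\frac2{T^2}\iint_{0\le s<t\le T}\mathbf 1_{B_{s,t}}\,ds\,dt\le1.$$
By self-similarity,
$$\mathbb EX^2\le2\int_0^1\mathbb P\big(|L_1|\le C_1(\sigma^\alpha Tr)^{-1/\alpha}+C_1T\xi_{0,1}\big)\,dr.$$
By (F1) this tends to $0$ as $T\to0$ and $\sigma^\alpha T\to\infty$. Hence there is $C_2$ such that $\mathbb EX\le\gamma/(8K)$ for $T=C_2\sigma^{-\alpha}$ and all large $\sigma$.

Take $p=1/(2KT)$. Since $a\le-\gamma+2K\mathbf 1_{|y|\le R}$ and $e^X\le1+2X$,
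$$\mathbb EA^x(0,T)^p\le e^{-\gamma/(2K)}\,\mathbb Ee^X\le e^{-\gamma/(2K)}\Big(1+\frac\gamma{4K}\Big)<1.$$
Thus $\kappa\ge\sigma^\alpha/(2KC_2)$. ∎

### 4.2 Part (b): positivity

Assume (S) from now on. By (H), $\operatorname{sgn}(y)\,b(x,y)\le-\gamma|y|+C(1+|x|)$. Apply this to $y_t-\sigma(L_t-L_s)$. For any solution of (1), including $\varepsilon=0$, we get
$$|y_t|\le e^{-\gamma(t-s)}|y_s|+C\Big(1+\xi_{s,t}+\sup_{[s,t]}|x|\Big)\qquad(0\le t-s\le1).\tag{11}$$

Fix $x$ and omit it from the notation. Put $I=[-R,R]$ and $\hat A(t)=\max_{y\in I}\partial_y\varphi_{0,t}(y)$. Along a frozen solution, write $D(s,t)=\exp\int_s^tb_y(y_r)dr$.

The derivative of $e^{-p\gamma s}D(s,t)^p$ in $s$ is $-p(\gamma+b_y(y_s))$ times that quantity. Also $\gamma+b_y\le2K\mathbf 1_I$. Integrating in $s$, taking the supremum over solutions, and then taking expectations gives
$$\mathbb EA(0,t)^p\le e^{-p\gamma t}+2pK\int_0^te^{-p\gamma s}\,\mathbb E\hat A(t-s)^p\,ds.\tag{12}$$
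The length $\ell_t$ of the image $\varphi_{0,t}I$ satisfies
$$\ell_t'=\int_{\varphi_{0,t}I}b_y\le-\gamma\ell_t+2K\,|I\cap\varphi_{0,t}I|.\tag{13}$$
The same computation bounds the length of the image of any bounded interval by a constant, uniformly in $t$ and in the noise.

We first show that $\mathbb E\ell_t$ decays exponentially. Let $V(y)=\min(1,(R_1/|y|)^\alpha)$, with $R_1\ge R$ large.

- If $|y|\ge R_1$, then (11) gives $|\varphi_{0,1}^{-1}y|\ge e^{\gamma/2}|y|$ unless $\xi_{0,1}>c|y|$. By (F1), $\mathbb EV(\varphi_{0,1}^{-1}y)\le(e^{-\alpha\gamma/2}+CR_1^{-\alpha})V(y)$.
- If $|y|\le R_1$, then $V(y)=1$. On the event $\{\varphi_{0,1}(-2R_1)>R_1\}$ we have $V(\varphi_{0,1}^{-1}y)\le2^{-\alpha}$. This event has positive probability by (F3).

So $\mathbb EV(\varphi_{0,1}^{-1}y)\le\theta V(y)$ for all $y$ and some $\theta<1$. By independence of increments,
$$\mathbb P(y\in\varphi_{0,t}I)\le\mathbb EV(\varphi_{0,t}^{-1}y)\le\theta^{\lfloor t\rfloor}.$$
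Now (13) gives $\mathbb E\ell_t\le Ce^{-c_1t}$ for some $c_1>0$.

Choose $d>0$ such that $b_y$ varies by at most $c_1/4$ over distance $d$. By the mean value theorem, $\partial_y\varphi_{0,t}=\ell_t/(2R)$ at some point of $I$. Comparing the other points of $I$ with that one gives
$$\hat A(t)\le\frac{\ell_t}{2R}\exp\Big(\frac{c_1t}4+2K\,\big|\{r\in[0,t]:\ell_r>d\}\big|\Big).$$
By Markov's inequality, outside an event of probability at most $Ce^{-ct}$ we have both
$$\ell_t\le e^{-c_1t/2}\qquad\text{and}\qquad\big|\{r\ge c_1t/(16K):\ell_r>d\}\big|\le1.$$
In that case $\hat A(t)\le Ce^{-c_1t/8}$. In every case $\hat A(t)\le e^{Kt}$. So $\mathbb E\hat A(t)^p$ decays exponentially for $p<c/K$, and (12) gives $\kappa(x)>0$. The infimum is attained by Lemma 1, so $\kappa>0$.

### 4.3 Part (b): expanding blocks and the formula for $\kappa$

The next lemma converts growth of moments into an expansion event that can be repeated. It is also the key to Theorem 3.

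**Lemma 3.** Fix $x$ and $p>\kappa(x)$. For every small $\rho>0$ there are $T\geq1$, $\Theta>1$, $y_*\in I$ and an event $\mathcal F$, determined by the increments in $[0,T]$, such that $\mathbb P(\mathcal F)\ge\Theta^{-p}$. On $\mathcal F$, the variable $\xi_{0,T}$ is bounded by a constant, and for all $y$
$$|\varphi_{0,T}(y)-y_*|\le3\rho\quad\Longrightarrow\quad|y-y_*|\le2\rho\ \text{ and }\ \partial_y\varphi_{0,T}(y)\ge2\Theta.\tag{14}$$

*Proof.* The limit $\Lambda(p')=\lim_{t\to\infty} t^{-1}\log\mathbb EA(0,t)^{p'}$ exists by subadditivity and is convex in $p'$. It is negative on the nonempty interval $(0,\kappa(x))$ and nonnegative for $p'>\kappa(x)$. Convexity forces $\Lambda(p)>0$. By (12), there is $\beta>0$ such that $\mathbb E(\hat A(t)e^{-2\beta t})^p$ is not $O(t)$.

Call a frozen solution *admissible at time $s$* if $y_0,y_s\in I$ and
$$D(r,s)\ge e^{2\beta(s-r)}\quad\text{for all }r\in[0,s].$$
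The admissible initial points form a compact set. Let $H(s)$ be the maximum of $D(0,s)$ over this set, with $H(s)=0$ if it is empty.

For a solution starting in $I$, consider the running maximum of $(D(0,s)e^{-2\beta s})^p$. Its derivative vanishes a.e. outside the record times. At almost every record time $b_y(y_s)\ge2\beta$, so $y_s\in I$ and the solution is admissible. Therefore
$$(\hat A(t)e^{-2\beta t})^p\le1+pK\int_0^t(H(s)e^{-2\beta s})^p\,ds.$$
It follows that $\mathbb E(H(s)e^{-2\beta s})^p$ is unbounded as $s\to\infty$.

Let $\rho<1/2$ be so small that $b_y$ varies by at most $\beta$ over distance $7\rho$. Let $y$ be admissible at $s$, and let $\tilde y$ be a frozen solution with $|\tilde y_s-y_s|\le6\rho$. A continuity argument backwards in time gives
$$|\tilde y_r-y_r|\le6\rho e^{-\beta(s-r)}\quad(0\le r\le s),\qquad \partial_y\varphi_{0,s}(\tilde y_0)\ge D(0,s)e^{-\beta s}.$$
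In particular $|\tilde y_0-y_0|\le\rho$ when $s$ is large.

Fix a finite $\rho$-net of $I$. Apply the pigeonhole principle to the net points near the two ends of a maximizing solution, and to the integer part of $\log H(s)\in[0,Ks]$. We obtain net points $y_*,y_{**}$, a number $\Xi>0$, and an event $\mathcal E$ on which, for all $y$,
$$|\varphi_{0,s}(y)-y_{**}|\le5\rho\quad\Longrightarrow\quad|y-y_*|\le2\rho\ \text{ and }\ \partial_y\varphi_{0,s}(y)\ge\Xi.$$
Moreover,
$$\Xi^p\,\mathbb P(\mathcal E)\ge\frac{c_\rho\,e^{p\beta s}}{Ks+1}\,\mathbb E(H(s)e^{-2\beta s})^p,$$
and the right side is unbounded in $s$.

Let $t_0$ satisfy $e^{-Kt_0}=4/5$. The event $\{|\varphi_{s,s+t_0}(y_{**})-y_*|\le\rho\}$ is independent of $\mathcal E$. By (F3) and finiteness of the net, its probability is bounded below independently of $s$. Since $\partial_y\varphi_{s,s+t_0}\ge4/5$, the intersection of the two events satisfies (14) with $T=s+t_0$ and $\Theta=2\Xi/5$.

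Impose a bound on $\xi_{0,T}$ that retains half of the probability, and call the resulting event $\mathcal F$. For a suitable large $s$ we have $\Theta^p\mathbb P(\mathcal F)>1$, which also gives $\Theta>1$. ∎

We can now prove the formula for $\kappa$. Put $I'=[-R-1,R+1]$. If $p<\kappa(x)$, then
$$\int_{I'}(\partial_y\varphi_{0,t})^{p+1}dy\le A(0,t)^p\,|\varphi_{0,t}I'|\le CA(0,t)^p,$$
which has bounded expectation.

If $p>\kappa(x)$, let $J=[y_*-2\rho,y_*+2\rho]\subset I'$. On $k$ consecutive copies of $\mathcal F$, the interval $\varphi_{0,kT}^{-1}J$ lies in $J$, and $\partial_y\varphi_{0,kT}\ge(2\Theta)^k$ on it. Hence
$$\mathbb E\int_{I'}(\partial_y\varphi_{0,kT})^{p+1}dy\ge\Theta^{-pk}(2\Theta)^{pk}|J|\to\infty.$$
So $q(x)=\kappa(x)+1$, and (b) is proved. ∎

### 4.4 Part (c)

Suppose $b_y(x_1,\cdot)\ge a_0>0$ on $[y_1-2d,y_1+2d]$, and put $b_1=b(x_1,y_1)$. Under the control $w(t)=-b_1t$, the point $y_1$ is a repelling equilibrium.

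Hence there is $\zeta>0$, independent of $\sigma$, with the following property. If $\sup_{[0,1]}|\sigma L_t+b_1t|<\zeta$, then every frozen solution that ends within $d$ of $y_1$ at time $1$ starts within $d$ of $y_1$ and stays within $2d$ of it.

This event has probability $\pi>0$ by (F3). Repeating it gives $\mathbb EA^{x_1}(0,k)^p\ge(\pi e^{pa_0})^k$, so $\kappa\le a_0^{-1}\log(1/\pi)$. If $b_1=0$, then $1-\pi=O(\sigma^\alpha)$ by (F1). ∎

## 5. Proof of Theorem 3

Theorem 2 gives $0<\kappa<\infty$.

**Lower bound.** Let $p<\kappa$, and take $M\ge\operatorname{Lip}h$ in Section 3. Lemma 2(a) gives $\tau^\varepsilon(h)\ge\mathcal T_\varepsilon$. By (2), $\mathbb P(\tau^\varepsilon(h)\le\varepsilon^{-p'})\to0$ for every $p'<p$.

**Upper bound.** We construct a noise event of duration $O(\log(1/\varepsilon))$ and probability at least $c\varepsilon^p$ that forces a fold, for any $p>\kappa$.

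Keep $N,\Gamma,\eta,\delta$ from Section 3, for one fixed exponent below $\kappa$. Assume $\varepsilon\le\min(1,\delta,\eta/K)$. Now fix $p>\kappa$ and a point $x_*$ with $\kappa(x_*)<p$.

Lemma 3 produces expansion, so $b_y(x_*,y_1)>0$ for some $y_1$. Choose $\rho$ so small that Lemma 3 applies at $x_*$, and that $b_y\ge a_0>0$ whenever $|x-x_*|\le10\rho$ and $|y-y_1|\le10\rho$. Take $T,\Theta,y_*,\mathcal F$ from the lemma, and let $J=[y_*-2\rho,y_*+2\rho]$.

### Step 1. The blocks survive slow motion

By Gronwall's lemma and uniform continuity of $b_y$, there is $d\in(0,\rho]$ with the following property. Suppose a solution of (1) has $|x_t-x_*|\le2d$ on $[0,T]$. Then $|y_T-\varphi^{x_*}_{0,T}(y_0)|\le\rho$, and $\exp\int_0^Tb_y(z_t)dt$ is at least half of $\partial_y\varphi_{0,T}^{x_*}(y_0)$.

The frozen flow is increasing. So on $\mathcal F$, (14) gives two properties of such solutions:

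- **(B1)** If $y_T\in J$, then $y_0\in J$ and $\exp\int_0^Tb_y(z_t)dt\ge\Theta$.
- **(B2)** If $y_0$ is above $J$, so is $y_T$. The same holds for "below".

### Step 2. Stretching the graph across $J$

Put $x^\pm=x_*\pm d$.

*Claim.* For every $M_0>0$ there are $T_0\ge1$ and an event $\mathcal P$ of positive probability, determined by the increments in $[0,T_0]$, on which $\xi_{0,T_0}$ is bounded and the following holds for all small $\varepsilon$. Solutions starting in $\{x^-\}\times[-M_0,M_0]$ have $y_{T_0}$ above $J$, and those starting in $\{x^+\}\times[-M_0,M_0]$ have $y_{T_0}$ below $J$.

By (F3), continuous dependence and compactness, it suffices to find a control that does this for $\varepsilon=0$. Let $y^\pm$ be the frozen solutions with parameters $x^\pm$ and initial value $-M_0$. We define the control by prescribing the path of $y^+$ in three stages:

1. Move to $R+1$ in unit time, and wait there for time $t_1$.
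2. Move to $y_1$ in unit time, and wait there for time $t_2$.
3. Move to $y_*-3\rho$ in time $t_0$, where $e^{-Kt_0}=4/5$.

Since $b_x<0$, the difference $\Delta=y^--y^+$ is positive for $t>0$, and
$$\Delta'\ge b(x^+,y^++\Delta)-b(x^+,y^+)\ge-K\Delta.$$
Compare with the solution that has $\Delta=0$ at the start of stage 2. This shows that, on arrival at $y_1$, $\Delta$ has a positive lower bound independent of $t_1$. During the second wait, $\Delta'\ge a_0\Delta$ whenever $\Delta\le10\rho$. So we can choose $t_2$, independently of $t_1$, such that $\Delta\ge10\rho$ after stage 2.

After stage 3 we have $\Delta\ge8\rho$, so $y^-\ge y_*+5\rho$. By order preservation, all solutions with parameter $x^-$ that start in $[-M_0,M_0]$ end above $J$.

The solutions with parameter $x^+$ that start in $[-M_0,M_0]$ lie above $y^+$. During the first wait they are in $\{y>R\}$, so they approach $y^+$ at rate $\gamma$. For large $t_1$ they all end within $\rho/2$ of $y_*-3\rho$, hence below $J$. This proves the claim.

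### Step 3. The graph returns to a fixed box

Suppose a solution has $|y_k|\le\mu|x_k|+\nu$ at an integer time $k$, where $\mu,\nu\geq0$ and $\varepsilon(1+\mu)\le2c_*$. Write $\xi=\xi_{k,k+1}$ and $w=\sup_{[k,k+1]}|x_t-x_k|$. Gronwall's lemma gives
$$w\le C\varepsilon\big(1+\xi+\nu+(1+\mu)(|x_{k+1}|+w)\big).$$
For small $c_*$ we can absorb $w$, and obtain
$$(1+\mu)w\le4Cc_*\big(1+\xi+\nu+(1+\mu)|x_{k+1}|\big).$$
Insert this in (11), and put $\theta=e^{-\gamma/2}$. For a sufficiently small fixed $c_*$,
$$|y_{k+1}|\le(\theta\mu+C')|x_{k+1}|+\theta\nu+C'(1+\xi).$$

If $\operatorname{Lip}h\le c_*/\varepsilon$ and $\varepsilon$ is small, the condition on $\mu$ persists under iteration. So the image of $\operatorname{graph}h$ at time $k$ lies in the set
$$|y|\le\Big(\theta^k\operatorname{Lip}h+\frac{C'}{1-\theta}\Big)|x|+\theta^k|h(0)|+\nu_k,\qquad \nu_k=C'\sum_{j=-\infty}^{k-1}\theta^{k-1-j}(1+\xi_{j,j+1}).$$
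The sequence $\nu_k$ is stationary, and it is finite by (F1).

Fix $M_1$, and call the time $k$ *ready* if $\nu_k\le M_1$. There is $M_0$, depending on $M_1$ but not on $h$ or $\varepsilon$, such that at every ready time $k\ge k_0(h)$ the image satisfies $|y|\le M_0$ over $[x^-,x^+]$. We use this $M_0$ in Step 2.

### Step 4. An event that forces a fold

Let $k_\varepsilon=\lceil\log(C_*/\varepsilon)/\log\Theta\rceil$, with $C_*$ chosen below. Let $\mathcal W$ be the event that the noise runs successively through $\mathcal P$, then $k_\varepsilon$ copies of $\mathcal F$, and then a unit interval with $\xi\le1$. This window has length $O(\log(1/\varepsilon))$. By independence,
$$\mathbb P(\mathcal W)\ge c\,\Theta^{-pk_\varepsilon}\ge c'\varepsilon^p.\tag{15}$$

On $\mathcal W$, the oscillation of the noise on unit intervals is bounded independently of $\varepsilon$ and $C_*$. Consider solutions that start the window in $[x^-,x^+]\times[-M_0,M_0]$. By (11), they stay in a fixed compact rectangle as long as $|x-x_*|\le2d$. Meanwhile $x$ moves by $O(\varepsilon\log(1/\varepsilon))$. So for small $\varepsilon$ they satisfy $|x-x_*|\le2d$, and stay in the rectangle, throughout the window.

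On this rectangle, $-b_x\geq c_2$ and $f_y\ge c_2$ for some $c_2>0$. Set $C_*=8e^{4K}/c_2^2$.

*Claim.* There is a finite random time $t_h$, independent of $\varepsilon$, with the following property. If $\mathcal W$ starts at a ready time $k\ge t_h$, then $\tau^\varepsilon(h)$ is at most the end time of the window.

Suppose instead that the image remains a graph until the window ends. Consider its arc over $[x^-,x^+]$ at time $k\geq k_0(h)$. By Step 2 and (B2), the two endpoints of this arc are on opposite sides of $J$ after the last block. So some solution $z$ from the interior of the arc has its $y$-coordinate in $J$ at that time. Applying (B1) backwards gives
$$\exp\int_{\text{blocks}}b_y(z_t)\,dt\ge\Theta^{k_\varepsilon}\ge C_*/\varepsilon.\tag{16}$$

Take a second solution $\tilde z$ on the arc, very close to $z$. The quantity $P=-(\tilde y-y)/(\tilde x-x)$ is finite from time $0$ to the end of the window. It solves
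$$P'=-\bar b_x+(\bar b_y-\varepsilon\bar f_x)P+\varepsilon\bar f_yP^2,\tag{17}$$
where bars denote averages over the segment from $z$ to $\tilde z$. The first and last terms are nonnegative, and the coefficient of $P$ is at most $2K$ in absolute value.

Since $P_0\ge-\operatorname{Lip}h$, closeness and (4) give
$$P_t\ge-N\Gamma(0,t)\operatorname{Lip}h.$$
By (5), we can choose $t_h\ge k_0(h)$ such that the right side is at least $-c_2e^{-4K}/2$ for all $t\ge t_h$.

During the last unit of time of $\mathcal P$ we have $-\bar b_x\ge c_2$. So (17) gives $P\ge c_2e^{-2K}/2$ at the start of the blocks.

We have $\varepsilon k_\varepsilon\to0$, and $\tilde z$ is as close to $z$ as we wish. So (16) and (17) give, at the end of the blocks,
$$P\ge\frac{c_2e^{-2K}}{2}\cdot\frac{C_*}{2\varepsilon}=\frac{2e^{2K}}{c_2\varepsilon}.$$
During the final unit of time, $P$ stays positive and $(1/P)'\le2K/P-\varepsilon c_2$. At the end of the window, therefore,
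$$\frac1P\le e^{2K}\cdot\frac{c_2\varepsilon}{2e^{2K}}-\varepsilon c_2<0.$$
This is a contradiction, and the claim follows.

### Step 5. Counting windows

Let $l=O(\log(1/\varepsilon))$ be an integer exceeding the window length. Consider the windows starting at the times $jl$. The event $\mathcal W$ in each window is independent of all earlier increments, and readiness of its starting time is determined by those increments.

For (a), fix $\zeta>0$ and choose $M_1$ with $\mathbb P(\nu_0>M_1)\le\zeta$. Put $j_\varepsilon=\lceil\varepsilon^{-p}\log(1/\varepsilon)\rceil$, and use the windows with $j_\varepsilon\le j<2j_\varepsilon$. With probability tending to $1$, they all start after $t_h$.

By Markov's inequality, at least half of them start at ready times, except with probability at most $2\zeta$. By (15) and successive conditioning, the probability that at least half are ready and $\mathcal W$ fails in every ready one is at most
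$$(1-c'\varepsilon^p)^{j_\varepsilon/2}\to0.$$
Hence $\limsup_{\varepsilon\to0}\mathbb P(\tau^\varepsilon(h)>\varepsilon^{-p'})\le2\zeta$ for every $p'>p$. Since $\zeta>0$ and $p>\kappa$ are arbitrary, this and the lower bound prove (a).

For (b), fix $M_1$ with $\mathbb P(\nu_0\le M_1)>0$, and fix a small $\varepsilon$. The events "$jl$ is ready and $\mathcal W$ starts at $jl$" have positive probability. They form a stationary ergodic sequence, being a factor of the independent increments. So infinitely many of them occur almost surely. Neither this null set nor the one in (5) depends on $h$. Step 4 now shows that $\tau^\varepsilon(h)<\infty$ for all $h$ with $\operatorname{Lip}h\le c_*/\varepsilon$. ∎
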